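\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\rest}{\mathbin{\upharpoonright}}
\newcommand{\ZF}{\mathrm{ZF}}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem*{known}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\begin{document}

\title[Aronszajn-free Kurepa trees]{Aronszajn-free Kurepa trees exist unless $\omega_2$ is inaccessible in $L$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\kappa$ be a regular uncountable cardinal. We prove that if $\kappa^+$ is not inaccessible in $L$, or if there is a simplified $(\kappa,1)$-morass, then there is a $\kappa$-tree with exactly $\kappa^+$ cofinal branches and no $\kappa$-Aronszajn subtree. For $\kappa=\omega_1$ this removes the semiproperness hypothesis from a theorem of Lamei Ramandi and Todorcevic. It shows that ``every Kurepa tree has an Aronszajn subtree'' is equiconsistent with an inaccessible cardinal, answering their question. We also answer negatively their two questions on the existence of maximal subsets of $\omega_1$.
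\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\kappa$ is a regular uncountable cardinal. A \emph{$\kappa$-tree} has height $\kappa$ and levels of size less than $\kappa$. It is \emph{$\kappa$-Aronszajn} if it has no cofinal branch, and \emph{$\kappa$-Kurepa} if it has at least $\kappa^+$ cofinal branches. We omit $\kappa$ from these two terms when $\kappa=\omega_1$. A \emph{subtree} is any subset with the induced order.

\subsection*{Previous results}
Solovay showed that there is a Kurepa tree if $\omega_2$ is not inaccessible in $L$ (see \cite{Jech}). Under the same hypothesis, Po\'or and Shelah \cite[Section 4]{PS} obtained one with exactly $\aleph_2$ cofinal branches.

Jensen constructed a Kurepa tree with no Aronszajn subtree under $V=L$ (see \cite{Dev74}), and Todorcevic \cite{Tod} added one by countably closed forcing. Velleman \cite{Vel2} gave related constructions from simplified morasses with additional structure. Juh\'asz and Weiss \cite{JW} proved that such a tree exists if and only if there is a Lindel\"of $\omega_1$-metrizable space of size greater than $\aleph_1$. The existence of such a space was a problem of Sikorski.

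In the other direction, Komj\'ath \cite{Kom} used two inaccessible cardinals to get a model in which there is a Kurepa tree and every Kurepa tree has an Aronszajn subtree. Lamei Ramandi and Todorcevic \cite[Theorem 1.2]{LT2} reduced this to one inaccessible. They asked whether ``every Kurepa tree has an Aronszajn subtree'' requires an inaccessible \cite[Question 1.5]{LT2}. (An earlier preprint version of \cite{LT2} announced such a lower bound; the revised version and \cite{LT1} state the problem as open.) The best result towards a lower bound that we know of is the following.

\begin{known}[{Lamei Ramandi--Todorcevic \cite[Theorem 1]{LT1}}]
Suppose that $X\subseteq\omega_1$, $\alpha_0<\omega_1$, $\omega_1^{L[X\cap\alpha_0]}=\omega_1$, $\omega_2^{L[X]}=\omega_2$, and $V$ is a semiproper forcing extension of $L[X]$. Then there is a Kurepa tree with no Aronszajn subtree.
\end{known}

\subsection*{New results}
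We show that the hypothesis on $\omega_2$ suffices by itself, and we prove this at every regular uncountable cardinal.

\begin{mainthm}\label{A}
Suppose that $\kappa^+$ is not inaccessible in $L$, or more generally that it is not inaccessible in $L[Y]$ for some $Y\subseteq\kappa$. Then there is a $\kappa$-tree with exactly $\kappa^+$ cofinal branches and no $\kappa$-Aronszajn subtree.
\end{mainthm}

\begin{mainthm}\label{B}
The same conclusion holds if there is a simplified $(\kappa,1)$-morass.
\end{mainthm}

Theorem~\ref{A} determines the consistency strength asked about in \cite{LT2}.

\begin{cor}
The following are equiconsistent over $\mathrm{ZFC}$.
\begin{enumerate}
\item There is an inaccessible cardinal.
\item There is a Kurepa tree, and every Kurepa tree has an Aronszajn subtree.
\item Every Kurepa tree has an Aronszajn subtree.
\item Every Lindel\"of $\omega_1$-metrizable space has size at most $\aleph_1$.
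\end{enumerate}
\end{cor}

\begin{proof}
The consistency of (2) follows from that of (1) by \cite[Theorem 1.2]{LT2}. Clearly (2) implies (3), and (3) is equivalent to (4) by \cite{JW}. By Theorem~\ref{A}, (3) implies that $\omega_2$ is inaccessible in $L$.
\end{proof}

The second theorem of \cite{LT1} gives two Kurepa trees that are not club isomorphic, under the hypotheses quoted above. It also extends.

\begin{cor}
If $\omega_2$ is not inaccessible in $L[Y]$ for some $Y\subseteq\omega_1$, then there are Kurepa trees $S$ and $T$, in which every node lies on $\aleph_2$ cofinal branches, such that no restriction of $T$ to a club of levels is isomorphic to a subtree of $S$.
\end{cor}

\begin{proof}
Take the tree of Theorem~\ref{A}, and let $S$ consist of its nodes that lie on $\aleph_2$ cofinal branches. Only $\aleph_1$ branches can be lost. Form $T$ by attaching a copy of $S$ above each node of an Aronszajn tree. Every restriction of $T$ to a club has an Aronszajn subtree, and $S$ has none.
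\end{proof}

The proof in \cite{LT1} uses \emph{$\lambda$-maximal} subsets of $\omega_1$, whose definition is recalled in Section~\ref{sec:max}. Questions 8 and 9 of \cite{LT1} ask whether such sets must exist when $L$ has no inaccessible cardinals. Question 8 also allows the assumption that $V$ is a stationary set preserving extension of a suitable $L[X]$, and Question 9 assumes that any $\aleph_2$ functions from $\omega_1$ to $\omega_1$ have a common bound modulo clubs. The next theorem answers both negatively. In particular, Theorem~\ref{A} cannot be proved by finding a maximal set.

\begin{mainthm}\label{C}
There is a forcing extension of $L$ that preserves cofinalities and stationary subsets of $\omega_1$, adds no $\omega$-sequences of ordinals, and satisfies the following.
\begin{enumerate}
\item No subset of $\omega_1$ is $\lambda$-maximal for any regular $\lambda\ge\omega_2$.
\item Any $\aleph_2$ functions from $\omega_1$ to $\omega_1$ are dominated modulo countable sets by a single function.
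\end{enumerate}
\end{mainthm}

\subsection*{Method}
We do not try to show that a fixed tree from an inner model has no Aronszajn subtree in $V$. We consider instead a class of Kurepa trees, each with an ordinal-valued width function. An Aronszajn subtree of one of them is used to build another, whose width is strictly smaller on a club. A tree of minimal width therefore has no Aronszajn subtree. The well-foundedness used here is the one behind the Galvin--Hajnal rank \cite{GH}. The initial tree comes from collapsing Skolem hulls, as in the constructions of Solovay and Jensen.

\section{Ranked systems}\label{sec:sys}

We begin with a standard observation.

\begin{lemma}\label{closure}
If $U$ is a $\kappa$-Aronszajn subtree of a $\kappa$-tree $T$, then so is the downward closure of $U$.
\end{lemma}

\begin{proof}
The downward closure meets every level, since $|U|=\kappa$. Suppose that it contains a cofinal branch $b$. The chain $U\cap b$ has size less than $\kappa$. For each $t\in b$ strictly above all of $U\cap b$, choose a minimal $u_t\in U$ with $u_t\ge t$. The set of predecessors of $u_t$ in $U$ is exactly $U\cap b$, so all the $u_t$ lie on one level of $U$. Their heights in $T$ are unbounded, so that level has size $\kappa$, a contradiction.
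\end{proof}

For $C\subseteq\kappa$, let $\acc(C)$ be the set of nonzero $\delta<\kappa$ with $\sup(C\cap\delta)=\delta$. For a partial function $h$ on $\kappa$, let $h\rest\delta$ be its restriction to $\dom(h)\cap\delta$.

\begin{defn}
A \emph{ranked system} on $\kappa$ is a family $\langle h_\xi:\xi\in I\rangle$ of pairwise distinct functions $h_\xi:C_\xi\to\kappa$, where $|I|=\kappa^+$ and each $C_\xi$ is a club in $\kappa$, with the following properties.
\begin{itemize}
\item[(S1)] For every $\delta<\kappa$, the \emph{width}
\[
w(\delta)=\sup\{h_\xi(\delta)+1:\xi\in I,\ \delta\in C_\xi\}
\]
is less than $\kappa$.
\item[(S2)] If $\delta\in C_\xi\cap C_\eta$ and $h_\xi(\delta)=h_\eta(\delta)$, then $h_\xi\rest\delta=h_\eta\rest\delta$. In particular, $C_\xi\cap\delta=C_\eta\cap\delta$.
\item[(S3)] If $\delta\in\acc(C_\xi)\cap C_\eta$ and $h_\eta(\delta)\le h_\xi(\delta)$, then every sufficiently large $\alpha\in C_\xi\cap\delta$ satisfies $\alpha\in C_\eta$ and $h_\eta(\alpha)\le h_\xi(\alpha)$.
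\item[(S4)] Suppose that $S\subseteq C_\xi$ is stationary, and that for each $\delta\in S$ we are given $\eta_\delta\in I$ with $\delta\in C_{\eta_\delta}$ and $h_{\eta_\delta}(\delta)\le h_\xi(\delta)$. Then there is $\zeta\in I$ such that $h_\zeta(\delta)=h_{\eta_\delta}(\delta)$ for stationarily many $\delta\in S\cap C_\zeta$.
\end{itemize}
\end{defn}

Given a ranked system, define $b_\xi:\kappa\to\kappa$ by
\[
b_\xi(\delta)=\begin{cases}h_\xi(\delta)+1&\text{if }\delta\in C_\xi,\\ 0&\text{otherwise.}\end{cases}
\]
The \emph{tree of the system} is $T=\{b_\xi\rest\delta:\xi\in I,\ \delta<\kappa\}$, ordered by extension.

If $C_\xi\cap(\delta+1)$ is empty, then $b_\xi\rest\delta$ is identically zero. Otherwise this set has a maximum $\alpha$, and by (S2) the pair $(\alpha,h_\xi(\alpha))$ determines $b_\xi\rest\delta$. By (S1) and the regularity of $\kappa$, there are fewer than $\kappa$ such pairs for each $\delta$. Thus $T$ is a $\kappa$-tree, and the $b_\xi$ give $\kappa^+$ distinct cofinal branches.

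For $s\in T$, let $s^0:\kappa\to\kappa$ be the extension of $s$ by zeros. Put
\[
B=\{b_\xi:\xi\in I\}\cup\{s^0:s\in T\}.
\]
Then $|B|=\kappa^+$.

\begin{lemma}[Thinning]\label{thin}
Let $A\subseteq T$ be downward closed and meet every level. Suppose that for every $b\in B$ there is $\delta<\kappa$ with $b\rest\delta\notin A$. Then there is a ranked system whose width $w'$ satisfies $w'(\delta)<w(\delta)$ for club many $\delta$.
\end{lemma}

\begin{proof}
For $\delta<\kappa$ and $\xi\in I$, define
\begin{align*}
g(\delta)&=\min\bigl(\{h_\eta(\delta):\eta\in I,\ \delta\in C_\eta,\ b_\eta\rest\delta\in A\}\cup\{\kappa\}\bigr),\\
D_\xi&=\{\delta\in C_\xi:h_\xi(\delta)<g(\delta)\}.
\end{align*}
The new system will consist of the restrictions $h'_\xi=h_\xi\rest D_\xi$.

\smallskip
\emph{Step 1: $D_\xi$ is closed.}
Suppose that $\delta\in\acc(D_\xi)\setminus D_\xi$. Then $\delta\in\acc(C_\xi)\subseteq C_\xi$ and $g(\delta)\le h_\xi(\delta)$. So there is $\eta$ with $\delta\in C_\eta$, $b_\eta\rest\delta\in A$ and $h_\eta(\delta)\le h_\xi(\delta)$. By (S3), there is $\alpha\in D_\xi\cap\delta$ with $\alpha\in C_\eta$ and $h_\eta(\alpha)\le h_\xi(\alpha)$. Since $A$ is downward closed, $b_\eta\rest\alpha\in A$. Hence $g(\alpha)\le h_\eta(\alpha)\le h_\xi(\alpha)$, contradicting $\alpha\in D_\xi$.

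\smallskip
\emph{Step 2: $D_\xi$ is unbounded.}
Otherwise $S=C_\xi\setminus D_\xi$ is stationary. For each $\delta\in S$, choose $\eta_\delta$ with $\delta\in C_{\eta_\delta}$, $b_{\eta_\delta}\rest\delta\in A$ and $h_{\eta_\delta}(\delta)\le h_\xi(\delta)$. Let $\zeta$ be given by (S4). By (S2), $b_\zeta\rest\delta=b_{\eta_\delta}\rest\delta\in A$ for unboundedly many $\delta$. Then every proper initial segment of $b_\zeta$ lies in $A$, contrary to the hypothesis.

\smallskip
\emph{Step 3: $\langle h'_\xi:\xi\in I\rangle$ is a ranked system.}
If $\xi\ne\eta$, choose $\delta\in D_\xi\cap D_\eta$ so large that $h_\xi\rest\delta\ne h_\eta\rest\delta$. By (S2), $h'_\xi(\delta)\ne h'_\eta(\delta)$. So the new functions are distinct.

Property (S1) is inherited. So is (S2), because $h_\xi\rest\delta$ and $g$ determine $D_\xi\cap\delta$. For (S3), let $\delta\in\acc(D_\xi)\cap D_\eta$ with $h_\eta(\delta)\le h_\xi(\delta)$. By the original (S3), all sufficiently large $\alpha\in D_\xi\cap\delta$ lie in $C_\eta$ and satisfy
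\[
h_\eta(\alpha)\le h_\xi(\alpha)<g(\alpha).
\]
These $\alpha$ therefore lie in $D_\eta$, as required. For (S4), apply the original (S4) and intersect the resulting stationary set with the club $D_\zeta$.

\smallskip
\emph{Step 4: the width drops on a club.}
By construction, $w'(\delta)\le g(\delta)$ for all $\delta$. For each $s\in T$, choose $\ell(s)<\kappa$ with $s^0\rest\ell(s)\notin A$. Since $T$ is a $\kappa$-tree, there is a club $E$ of limit ordinals $\delta$ such that $\ell(s)<\delta$ for every $s\in T$ of height less than $\delta$.

Fix $\delta\in E$, and choose $\eta$ with $b_\eta\rest\delta\in A$. If $C_\eta\cap\delta\subseteq\alpha$ for some $\alpha<\delta$, then
\[
b_\eta\rest\delta=(b_\eta\rest\alpha)^0\rest\delta\notin A,
\]
a contradiction. So $C_\eta$ is unbounded in $\delta$, and $\delta\in C_\eta$. It follows that
\[
w'(\delta)\le g(\delta)\le h_\eta(\delta)<w(\delta).\qedhere
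\]
\end{proof}

\begin{theorem}\label{abstract}
If there is a ranked system on $\kappa$, then there is a $\kappa$-tree with exactly $\kappa^+$ cofinal branches and no $\kappa$-Aronszajn subtree.
\end{theorem}

\begin{proof}
The relation ``$w'<w$ on a club'' is well-founded on ${}^\kappa\kappa$, because countably many clubs have nonempty intersection. Choose a ranked system whose width is minimal for this relation among all widths of ranked systems. Let $T$ and $B$ be as above.

By Lemma~\ref{thin}, every downward closed $A\subseteq T$ that meets every level contains all proper initial segments of some $b\in B$. By Lemma~\ref{closure}, $T$ has no $\kappa$-Aronszajn subtree. Taking $A$ to be a cofinal branch shows that every cofinal branch is given by a member of $B$. So there are exactly $\kappa^+$ of them.
\end{proof}

\section{Proof of Theorem~\ref{A}}

Suppose that $Y\subseteq\kappa$ and $\kappa^+$ is not inaccessible in $L[Y]$. In $L[Y]$, the ordinal $(\kappa^+)^V$ is regular and GCH holds from $\kappa$ on. Hence $\kappa^+=(\nu^+)^{L[Y]}$ for some $\nu$ with $\kappa\le\nu<\kappa^+$. Let $X\subseteq\kappa$ code $Y$ and a well-ordering of $\kappa$ of type $\nu$. Then $(\kappa^+)^{L[X]}=\kappa^+$. By Theorem~\ref{abstract}, it remains to prove the following proposition. Its proof takes place in $V$; in particular, stationarity is meant in the sense of $V$.

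\begin{prop}
If $X\subseteq\kappa$ and $(\kappa^+)^{L[X]}=\kappa^+$, then there is a ranked system on $\kappa$.
\end{prop}

\begin{proof}
For $\omega\le\delta\le\kappa$ and $\gamma>\delta$, let
\[
M^\delta_\gamma=(L_\gamma[X\cap\delta],\in,X\cap\delta,\delta),
\]
where $X\cap\delta$ is a predicate and $\delta$ is a constant. For $\alpha\le\delta$, let $H^\delta_\gamma(\alpha)$ be the set of elements definable in $M^\delta_\gamma$ from ordinals less than $\alpha$. Write $\ZF^-$ for $\ZF$ without Power Set. Call $\gamma$ \emph{$\delta$-good} if
\[
M^\delta_\gamma\models\ZF^-+\text{``$\delta$ is a regular uncountable cardinal''}
\]
and $H^\delta_\gamma(\delta)$ is all of $M^\delta_\gamma$.

We use three standard facts about relative constructibility (see \cite{Dev84}). Suppose that $M^\delta_\gamma\models\ZF^-$.
\begin{itemize}
\item[(a)] $M^\delta_\gamma$ has a definable well-ordering, so $H^\delta_\gamma(\alpha)\prec M^\delta_\gamma$.
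\item[(b)] If $H\prec M^\delta_\gamma$ and $H\cap\delta$ is an ordinal $\alpha$, then the transitive collapse of $H$ is $M^\alpha_{\bar\gamma}$, where $\bar\gamma=\otp(H\cap\gamma)$.
\item[(c)] If $\delta<\beta<\gamma$, then $M^\delta_\beta$ and its satisfaction relation belong to $M^\delta_\gamma$ and are uniformly definable there from $\beta$. In particular, one fixed formula expresses ``$\beta$ is $\delta$-good'' in all these structures.
\end{itemize}

\smallskip
\emph{The index set.}
Let $I$ be the set of $\kappa$-good ordinals. Clearly $I\subseteq\kappa^+$. By hypothesis, $M^\kappa_{\kappa^+}$ satisfies $\ZF^-$ and ``every set has size at most $\kappa$''. Its elementary substructure $H^\kappa_{\kappa^+}(\kappa)$ includes $\kappa$, and is therefore transitive. By (b) it equals $M^\kappa_\xi$ for some $\xi$, and $\xi\in I$. If $I$ were bounded in $\kappa^+$, then $\sup I$ would be definable in $M^\kappa_{\kappa^+}$ by (c). This would give $\sup I<\xi$, which is absurd. So $|I|=\kappa^+$.

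\smallskip
\emph{A bound on good ordinals.}
There is an infinite $\mu<\kappa$ such that, whenever $\mu<\delta<\kappa$, the $\delta$-good ordinals form a bounded subset of $\kappa$. To see this, note that every $\delta$-good ordinal is less than $(\delta^+)^{L[X\cap\delta]}$. If this cardinal is less than $\kappa$ for every infinite $\delta<\kappa$, take $\mu=\omega$.

Otherwise take an infinite $\mu<\kappa$ with $(\mu^+)^{L[X\cap\mu]}=\kappa$. For $\mu<\delta<\kappa$ there is a surjection from $\mu$ onto $\delta$ in $L[X\cap\mu]\subseteq L[X\cap\delta]$. By condensation it belongs to $L_\beta[X\cap\delta]$ for some $\beta<\kappa$. Then no $\gamma\ge\beta$ is $\delta$-good.

\smallskip
\emph{The functions.}
For $\xi\in I$, put
\[
C_\xi=\{\delta\in(\mu,\kappa):H^\kappa_\xi(\delta)\cap\kappa=\delta\},\qquad
h_\xi(\delta)=\otp(H^\kappa_\xi(\delta)\cap\xi).
\]
The hulls $H^\kappa_\xi(\delta)$, $\delta<\kappa$, form a continuous increasing chain of sets of size less than $\kappa$. So $C_\xi$ is a club of limit ordinals, and $h_\xi:C_\xi\to\kappa$.

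Let $\delta\in C_\xi$ and $\gamma=h_\xi(\delta)$. By (b), the inverse of the collapse is an elementary embedding
\[
\pi_{\xi,\delta}:M^\delta_\gamma\to M^\kappa_\xi
\]
with range $H^\kappa_\xi(\delta)$. It fixes the ordinals below $\delta$ and sends $\delta$ to $\kappa$. Thus $\gamma$ is $\delta$-good, and (S1) follows from the choice of $\mu$.

For $\alpha<\delta$, the embedding maps $H^\delta_\gamma(\alpha)$ onto $H^\kappa_\xi(\alpha)$. Consequently
\begin{equation}\label{local}
\begin{gathered}
C_\xi\cap\delta=\{\alpha\in(\mu,\delta):H^\delta_\gamma(\alpha)\cap\delta=\alpha\},\\
h_\xi(\alpha)=\otp(H^\delta_\gamma(\alpha)\cap\gamma)\quad\text{for }\alpha\in C_\xi\cap\delta.
\end{gathered}
\end{equation}
The right-hand sides depend on $\xi$ only through $\gamma$. This proves (S2).

\smallskip
\emph{Distinctness and (S3).}
Let $\delta\le\kappa$, and let $\beta<\gamma$ both be $\delta$-good. For all sufficiently large $\alpha<\delta$ we have $\beta\in H^\delta_\gamma(\alpha)$, and hence $H^\delta_\beta(\alpha)\subseteq H^\delta_\gamma(\alpha)$ by (c). If such an $\alpha$ satisfies $H^\delta_\gamma(\alpha)\cap\delta=\alpha$, then
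\[
H^\delta_\beta(\alpha)\cap\delta=\alpha
\quad\text{and}\quad
\otp(H^\delta_\beta(\alpha)\cap\beta)<\otp(H^\delta_\gamma(\alpha)\cap\gamma).
\]
With $\delta=\kappa$, this shows that the $h_\xi$ are pairwise distinct. With $\delta<\kappa$, $\beta=h_\eta(\delta)$ and $\gamma=h_\xi(\delta)$, it gives (S3) in the case $h_\eta(\delta)<h_\xi(\delta)$, by \eqref{local}. The case of equality follows from (S2).

\smallskip
\emph{Property (S4).}
Let $\xi$, $S$ and $\langle\eta_\delta:\delta\in S\rangle$ be as in (S4), and put $\beta_\delta=h_{\eta_\delta}(\delta)$. If $\beta_\delta=h_\xi(\delta)$ on a stationary set, take $\zeta=\xi$. Otherwise, after shrinking $S$, assume that $\beta_\delta<h_\xi(\delta)$ for all $\delta\in S$.

Put $\zeta_\delta=\pi_{\xi,\delta}(\beta_\delta)$. Since $\beta_\delta$ is $\delta$-good, (c) shows that $\zeta_\delta\in I$, and that $\pi_{\xi,\delta}$ restricts to an elementary embedding of $M^\delta_{\beta_\delta}$ into $M^\kappa_{\zeta_\delta}$. Every element of the domain is definable from ordinals below $\delta$, so the range of this restriction is exactly $H^\kappa_{\zeta_\delta}(\delta)$. Therefore
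\[
\delta\in C_{\zeta_\delta}\quad\text{and}\quad h_{\zeta_\delta}(\delta)=\beta_\delta.
\]
Finally, $\zeta_\delta\in H^\kappa_\xi(\delta)=\bigcup_{\alpha<\delta}H^\kappa_\xi(\alpha)$. By Fodor's lemma, one hull $H^\kappa_\xi(\alpha)$ contains $\zeta_\delta$ for stationarily many $\delta\in S$. That hull has size less than $\kappa$, so $\zeta_\delta$ takes a constant value $\zeta$ on a stationary subset of $S$. This proves (S4).
\end{proof}

\section{Proof of Theorem~\ref{B}}

A simplified $(\kappa,1)$-morass \cite{Vel1} consists of ordinals $\theta_\alpha$ for $\alpha\le\kappa$, and sets $F_{\alpha\beta}$ of strictly increasing maps from $\theta_\alpha$ to $\theta_\beta$ for $\alpha<\beta\le\kappa$. Here $\theta_\alpha<\kappa$ for $\alpha<\kappa$, and $\theta_\kappa=\kappa^+$. We need only the following properties.
\begin{itemize}
\item[(M1)] $F_{\alpha\gamma}=\{f\circ k:f\in F_{\beta\gamma},\ k\in F_{\alpha\beta}\}$ whenever $\alpha<\beta<\gamma\le\kappa$.
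\item[(M2)] If $\delta\le\kappa$ is a limit ordinal and $\nu,\nu'<\theta_\delta$, then for every sufficiently large $\alpha<\delta$ there is $k\in F_{\alpha\delta}$ with $\nu,\nu'\in\ran(k)$.
\item[(M3)] If $f,f'\in F_{\alpha\beta}$ and $f(\nu)=f'(\nu')$, then $\nu=\nu'$ and $f\rest\nu=f'\rest\nu$.
\end{itemize}
Property (M1) is one of the axioms. Property (M2) is immediate from (M1) and the covering and directedness axioms at limit levels. Property (M3) is \cite[Lemma 3.2]{Vel1}.

For $\xi<\kappa^+$, let $C_\xi$ be the set of $\alpha<\kappa$ such that $\xi\in\ran(f)$ for some $f\in F_{\alpha\kappa}$. By (M1) and (M2), it is a nonempty final segment of $\kappa$. For such $\alpha$ and $f$, put $h_\xi(\alpha)=f^{-1}(\xi)$. This is well defined by (M3). We check that $\langle h_\xi:\xi<\kappa^+\rangle$ is a ranked system.

The functions are distinct by (M2) at $\kappa$, and (S1) holds because $h_\xi(\alpha)<\theta_\alpha$. If $\alpha<\delta$ and $\delta\in C_\xi$, then (M1) gives
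\[
\bigl(\alpha\in C_\xi\text{ and }h_\xi(\alpha)=\nu\bigr)
\iff
\exists k\in F_{\alpha\delta}\ \ k(\nu)=h_\xi(\delta).
\]
This proves (S2). It also proves (S3), by (M2) applied to $h_\eta(\delta)$ and $h_\xi(\delta)$, because the maps are increasing.

For (S4), we may assume that $S$ consists of limit ordinals. For $\delta\in S$, choose $f_\delta\in F_{\delta\kappa}$ with $f_\delta(h_\xi(\delta))=\xi$, and put $\zeta_\delta=f_\delta(h_{\eta_\delta}(\delta))\le\xi$. Then $\delta\in C_{\zeta_\delta}$ and $h_{\zeta_\delta}(\delta)=h_{\eta_\delta}(\delta)$. By (M2) and (M1), there are $\alpha<\delta$ and $f\in F_{\alpha\kappa}$ with $\zeta_\delta,\xi\in\ran(f)$. By Fodor's lemma, one $\alpha$ works for stationarily many $\delta$. By (M3), the set $\ran(f)\cap(\xi+1)$ is the same for all $f\in F_{\alpha\kappa}$ with $\xi\in\ran(f)$. It has size less than $\kappa$, so $\zeta_\delta$ is constant on a stationary set.

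Theorem~\ref{B} now follows from Theorem~\ref{abstract}.\qed

\section{Proof of Theorem~\ref{C}}\label{sec:max}

We recall \cite[Definition 4]{LT1}, writing $d_\lambda$ for the function called $h_\lambda$ there. Let $\lambda\ge\omega_2$ be regular, $X\subseteq\omega_1$ and $\beta<\lambda$. Put $d_\lambda(X,\beta)=H\cap\omega_1$, where $H$ is the smallest elementary submodel of $L_\lambda[X]$ having $X$ and $\beta$ as elements. Thus $H$ consists of the elements definable from $X$ and $\beta$. Write $X<_\lambda Y$ if
\[
d_\lambda(X,\beta)<d_\lambda(Y,\beta)\quad\text{for all }\beta<\lambda.
\]
The set $X$ is \emph{$\lambda$-maximal} if there is no $Y\subseteq\omega_1$ with $X<_\lambda Y$.

Let $X\oplus Y=\{2\alpha:\alpha\in X\}\cup\{2\alpha+1:\alpha\in Y\}$. For $Z\subseteq\omega_1$ and a limit ordinal $\delta<\omega_1$, let $\Gamma(Z,\delta)$ be the class of $\gamma>\delta$ such that
\[
L_\gamma[Z\cap\delta]\models\ZF^-+\text{``$\delta$ is a regular uncountable cardinal''}.
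\]
Let $R(Z)$ be the set of limit $\delta<\omega_1$ for which $\Gamma(Z,\delta)$ has a largest element. This set is unchanged by forcing that preserves $\omega_1$.

\begin{lemma}\label{nonmax}
Assume $\omega_1=\omega_1^L$. If $U,X\subseteq\omega_1$ and $R(U\oplus X)$ is nonstationary, then $X$ is not $\lambda$-maximal for any regular $\lambda\ge\omega_2$.
\end{lemma}

\begin{proof}
Put $Z=U\oplus X$, choose a club $K$ disjoint from $R(Z)$, and put $Y=Z\oplus K$. Fix $\lambda$ and $\beta<\lambda$. Both $X$ and the class $L_\lambda[X]$ are definable in $L_\lambda[Z]$ from $Z$. Likewise, $Z$ and $L_\lambda[Z]$ are definable in $L_\lambda[Y]$ from $Y$. Hence
\[
d_\lambda(X,\beta)\le d_\lambda(Z,\beta)\le d_\lambda(Y,\beta).
\]
The hull defining $d_\lambda(Y,\beta)$ has $K$ as an element, so $d_\lambda(Y,\beta)\in K$.

Let $\delta=d_\lambda(Z,\beta)$. The hull defining $\delta$ collapses to $L_\gamma[Z\cap\delta]$ for some $\gamma\in\Gamma(Z,\delta)$. Every element of this structure is definable in it from two fixed parameters. So the structure, and with it $\delta$, is countable in every transitive model of $\ZF^-$ that has the structure as an element. Thus $\gamma=\max\Gamma(Z,\delta)$ and $\delta\in R(Z)$. It follows that $\delta\notin K$, so the second inequality above is strict. Hence $X<_\lambda Y$.
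\end{proof}

We will add a Cohen subset $U$ of $\omega_1$ and then make every $R(U\oplus X)$ nonstationary. The argument follows the usual pattern for iterations that add no reals \cite[Chapter V]{Sh}, with a coding step similar to that in Jensen's reshaping forcing. From now on we work in $L$, and $\omega_n$ means $\omega_n^L$.

For $Z\subseteq\omega_1$ in a forcing extension, let $Q(Z)$ consist of the triples $(c,s,f)$ such that $c$ is a closed bounded subset of $\omega_1$ disjoint from $R(Z)$, $s\in{}^{<\omega_1}\omega_1$, and $f:\omega_1\to\omega_1$. Put $(c',s',f')\le(c,s,f)$ if $c'$ end-extends $c$, $s'\supseteq s$, $f'\ge f$ pointwise, and
\[
s'(\alpha)\ge f(\alpha)\quad\text{for all }\alpha\in\dom(s')\setminus\dom(s).
\]
Call $(c,s)$ the \emph{stem}. Since $R(Z)$ contains only limit ordinals, both parts of the stem can be extended beyond any countable ordinal. So $Q(Z)$ adds a club disjoint from $R(Z)$, and a function that eventually dominates every function from $\omega_1$ to $\omega_1$ in the model over which we force.

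Consider a countable support iteration $\langle P_i,\dot Q_j:i\le\omega_3,\ j<\omega_3\rangle$ of the following form. The first forcing is $Q_0=({}^{<\omega_1}2,\supseteq)$, which adds the characteristic function of a set $U$. For $j>0$,
\[
\dot Q_j=Q(\dot U\oplus\dot X_j),
\]
where $\dot X_j$ is a nice $P_j$-name for a subset of $\omega_1$. We code the components of conditions in $\dot Q_j$ by subsets of $\omega_1$ and represent them by nice names. A condition in the iteration is \emph{flat} if all its stems are check names.

\begin{lemma}\label{iteration}
For $1\le i\le\omega_3$:
\begin{enumerate}
\item $P_i$ adds no $\omega$-sequences of ordinals and preserves stationary subsets of $\omega_1$;
\item the flat conditions are dense in $P_i$;
\item $P_i$ has the $\aleph_2$-chain condition and size at most $\aleph_3$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $i$. By GCH and the inductive hypothesis, each $P_j$ with $j<i$ has at most $\aleph_3$ nice names for subsets of $\omega_1$. So $|P_i|\le\aleph_3$, and the iteration up to $i$ belongs to $L_{\omega_4}$.

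Fix $p\in P_i$ and a stationary $E\subseteq\omega_1$. Let $a\in L_{\omega_\omega}$ be any finite tuple whose entries include $p$ and the iteration up to $i$. For $\alpha<\omega_1$, let $N_\alpha\prec L_{\omega_\omega}$ consist of the elements definable from $a$ and ordinals less than $\alpha$. The set
\[
C=\{\alpha<\omega_1:N_\alpha\cap\omega_1=\alpha\}
\]
is a club. Choose $\delta\in E\cap\acc(C)$, and put $N=N_\delta=\bigcup_{\alpha\in C\cap\delta}N_\alpha$.

\smallskip
\emph{Step 1: a generic sequence that codes a cofinal subset of $\delta$.}
List the dense open subsets of $P_i$ in $N$ as $\langle D_n:n<\omega\rangle$. We define a decreasing sequence of conditions $p_n\in N$, starting with $p_0=p$.

Given $p_n$, choose $\alpha_n\in C\cap\delta$ with $p_n,D_n\in N_{\alpha_n}$. Then $\dom(p_n(0))<\alpha_n$. Obtain $p'_n$ from $p_n$ by extending $p_n(0)$ with zeros below $\alpha_n$ and the value $1$ at $\alpha_n$. Let $\alpha_n^*<\delta$ be the next element of $C$ after $\alpha_n$. Both $p'_n$ and $D_n$ belong to $N_{\alpha_n^*}$, so we can choose $p_{n+1}\le p'_n$ in $D_n\cap N_{\alpha_n^*}$. Note that
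\[
\alpha_n<\dom(p_{n+1}(0))<\alpha_n^*.
\]

The $\alpha_n$ are strictly increasing. Since the sequence meets every $D_n$, the function $u=\bigcup_n p_n(0)$ has domain $\delta$, and so $\sup_n\alpha_n=\delta$. As $\dom(p_0(0))<\min C$, the construction gives
\begin{equation}\label{code}
\{\alpha\in C\cap\delta:u(\alpha)=1\}=\{\alpha_n:n<\omega\}.
\end{equation}

\smallskip
\emph{Step 2: $\delta$ may be added to the clubs.}
Let $j\in N$ with $0<j<i$. Let $G_j$ be $P_j$-generic over $L$ and contain every $p_n\rest j$, and put $Z=U\oplus X_j$. We claim that $\delta\notin R(Z)$.

Let $L_\tau$ be the transitive collapse of $N$, and put $\gamma_m=\otp(N\cap\omega_m)$ for $m<\omega$. These ordinals are the infinite cardinals of $L_\tau$, and they are cofinal in $\tau$.

Fix $m\ge6$, and let $N'=N\cap L_{\omega_m}\prec L_{\omega_m}$. For every dense open $D\subseteq P_j$ in $N$, some $p_n\rest j$ lies in $D\cap N'$. By the standard facts on generic extensions of elementary submodels \cite[Chapter III]{Sh}, $N'[G_j]$ is an elementary submodel of $H(\omega_m)^{L[G_j]}$ with the same ordinals as $N'$. It has $Z$ as an element. Hence
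\[
N'[G_j]\cap L_{\omega_m}[Z]\prec L_{\omega_m}[Z],
\]
and the left-hand side collapses to $L_{\gamma_m}[Z\cap\delta]$. By the inductive hypothesis, $\omega_1$ and $\omega_m$ are regular in $L[G_j]$. Therefore $\gamma_m\in\Gamma(Z,\delta)$.

Now suppose that $\gamma\ge\tau$ and $W=L_\gamma[Z\cap\delta]$ satisfies $\ZF^-$. If $\gamma=\tau$, then $m\mapsto\gamma_m$ is definable over $W$, as the enumeration of the infinite cardinals of $L^W=L_\tau$. This map is cofinal in the ordinals of $W$, contradicting Replacement. So $\gamma>\tau$.

It follows that $L_\tau$, its satisfaction relation, and the image $\bar a$ of $a$ under the collapse all belong to $W$. The set $C\cap\delta$ consists of those $\alpha<\delta$ for which the hull of $\alpha\cup\{\bar a\}$ in $L_\tau$ meets $\delta$ in $\alpha$. So $C\cap\delta\in W$. Also $u\in W$, since $u$ is the characteristic function of $U\cap\delta$. By \eqref{code}, $\delta$ has countable cofinality in $W$, and thus $\gamma\notin\Gamma(Z,\delta)$.

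We have shown that $\Gamma(Z,\delta)$ is a cofinal subset of the limit ordinal $\tau$. It has no largest element, which proves the claim.

\smallskip
\emph{Step 3: a flat lower bound.}
Let $j\in N$ with $0<j<i$, and let $n<\omega$. Since $P_j$ adds no countable sequences of ordinals, the conditions $r\le p_n$ such that $r\rest j$ decides the stem of $p_n(j)$ form a dense open set below $p_n$. This set belongs to $N$. So some $p_m\rest j$ with $m\ge n$ decides that stem to be a pair $(c^j_n,s^j_n)$, which belongs to $N$. By genericity, $\bigcup_n c^j_n$ is a cofinal subset of $\delta$. Let $\dot f^j_n$ be the third component of $p_n(j)$.

Define $q(0)=u$. For $j\in N$ with $0<j<i$, let $q(j)$ be a name for
\[
\Bigl(\bigcup_n c^j_n\cup\{\delta\},\ \bigcup_n s^j_n,\ \sup_n\dot f^j_n\Bigr),
\]
with a check name for the stem and with the supremum taken pointwise. Let $q$ be trivial elsewhere.

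By induction on $j\le i$, $q\rest j$ is a condition below every $p_n\rest j$. Limit stages and coordinates outside $N$ are immediate, because all the supports are contained in the countable set $N\cap i$. At a nonzero coordinate $j\in N$, Step 2 shows that $q\rest j$ forces $q(j)\in\dot Q_j$. It also forces that the $p_n(j)$ are decreasing, and hence that $q(j)$ is below all of them. Thus $q\le p$ is flat, and (2) holds.

\smallskip
\emph{Step 4: conclusions.}
If an entry of $a$ is an $\omega$-sequence of dense open sets, then $q$ belongs to all of them. So $P_i$ adds no $\omega$-sequences of ordinals. Suppose that an entry of $a$ is a nice name $\dot K$ for a club in $\omega_1$. For each $\alpha<\delta$, some $p_n$ decides the least element of $\dot K$ above $\alpha$, and this value lies in $N$. So $q$ forces $\delta\in\dot K\cap E$. This proves (1).

Finally, take $\aleph_2$ flat conditions. By CH and the $\Delta$-system lemma, two of them agree at coordinate $0$ and have the same stems on the intersection of their supports. Taking pointwise maxima of the third components on that intersection gives a common extension. Together with (2), this proves (3).
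\end{proof}

By Lemma~\ref{iteration}, $P_{\omega_3}$ has all the preservation properties in Theorem~\ref{C}. By the chain condition, every subset of $\omega_2$ in the final model appears at some stage before $\omega_3$. There are at most $\aleph_3$ nice names for subsets of $\omega_1$ at each stage. So the usual bookkeeping lets us choose the $\dot X_j$ so that every $X\subseteq\omega_1$ in the final model equals some $X_j$.

The forcing $Q_j$ then adds a club disjoint from $R(U\oplus X)$, and Lemma~\ref{nonmax} gives clause (1) of Theorem~\ref{C}. Any $\omega_2$-sequence of functions from $\omega_1$ to $\omega_1$ appears at some stage $j$ with $0<j<\omega_3$, and the function added by $Q_j$ eventually dominates all its members. This gives clause (2).\qed

\medskip
To obtain the answers to Questions 8 and 9 of \cite{LT1}, carry out this construction over a model of $V=L$ with no inaccessible cardinals. The resulting model is a cardinal preserving and stationary set preserving extension of $L=L[\emptyset]$. It satisfies the bounding hypothesis of Question 9 and has no maximal sets. By Theorem~\ref{A}, it nevertheless has a Kurepa tree with no Aronszajn subtree.

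\end{document}
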